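# Self-approaching paths in polygons with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path is *self-approaching* if a point moving along it never gets farther from any point that it has yet to visit. Equivalently, at every point of the path the remainder fits in a wedge of angle $\pi/2$. Algorithms for such paths have so far been restricted to simple polygons. We consider polygons with holes.

We give a polynomial-time approximation scheme with an arbitrarily small slack in the angle. For every fixed $\varepsilon>0$, it either certifies that two given points are not joined by a self-approaching path, or finds a path with wedge angle $\pi/2+\varepsilon$ that is at most $1+\varepsilon$ times as long as any self-approaching path between them. It needs no clearance assumption and solves no transcendental equations. We also show that the slack cannot be removed unless P = NP: deciding whether a self-approaching path exists is strongly NP-hard. Both results extend to paths with increasing chords, which answers a question of Hagedoorn and Kostitsyna.

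## 1 Introduction

In many path planning problems it is not enough to avoid the obstacles. The path must also make steady progress, as monotone paths [4] and the paths of greedy routing do. Self-approaching paths [9, 10] capture a strong form of progress: the moving point approaches every one of its future positions. The property passes to subpaths, and it bounds the length of a path by a constant times the distance between its endpoints.

Bose, Kostitsyna and Langerman [7] described the shortest self-approaching path in a simple polygon. It is unique and consists of segments, circular arcs and iterated circle involutes. It can be constructed if certain transcendental equations can be solved. Holes add a combinatorial difficulty to this analytic one. The side on which a path passes one hole restricts its direction in distant parts of the polygon, so subpaths cannot be optimized independently.

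Let $s$ and $t$ be points in a polygon with holes that has $n$ vertices and $L$-bit coordinates. We address the following questions:

- Can we decide efficiently whether a self-approaching $s$-$t$ path exists?
- If one exists, can we approximate the shortest one?
- Do the answers change if the wedge containing the rest of the path may be slightly wider than $\pi/2$?

Unless P = NP, the first two answers are negative. Existence is strongly NP-hard (Theorem 13). Approximating the length within a factor $4/3$ is NP-hard even when a feasible path is given (Corollary 14).

The third answer is positive. With wedges of angle $\pi/2+\varepsilon$, a $(1+\varepsilon)$-approximation can be found in time $n^{O(1)}(L/\varepsilon)^{O(1/\varepsilon)}$ (Theorem 8). The exponent of $n$ does not depend on $\varepsilon$, and the path avoids the obstacles exactly. If some path has wedge angle $\pi/2-\varepsilon$, the same algorithm finds one that is exactly self-approaching. The dependence on $1/\varepsilon$ cannot be made polynomial unless P = NP. All these results have counterparts for paths with *increasing chords*, which are self-approaching in both directions.

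**Related work.** Icking, Klein and Langetepe [10] bounded the detour of self-approaching curves, and Rote [13] did so for curves with increasing chords. Aichholzer et al. [2] introduced general wedge angles. Hagedoorn and Kostitsyna [8] extended the results of [7] to increasing chords. They asked whether the problem can be solved efficiently in polygons with holes, or is NP-hard there. We know of no earlier algorithm or hardness result for that setting.

For graph drawings, Alamdari et al. [3] proved that finding a self-approaching path is NP-hard in $\mathbb R^3$, and left the plane open. Bonichon et al. [6] gave a polynomial algorithm for the more restrictive angle-monotone paths. Bahoo et al. [5] attempted a reduction for increasing-chord paths in the plane, but could not bound the bit length of its coordinates. From [3, 5] we take the idea of short edges whose normals cut off later vertices, and from [5] the idea of passing information from layer to layer. Their drawings cannot be turned directly into polygons, since a path in a polygon may change corridors wherever two edges cross. Our drawing is crossing-free and has polynomially bounded coordinates.

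We also use three standard tools: grid encodings of constraints [12], geometrically spaced Steiner points, and the summary of a point set by its extent in a few directions [1].

Section 2 collects definitions. In Section 3 we show that every self-approaching path can be replaced by a nearly self-approaching one on a fixed set of Steiner points. In Section 4 we search that set. Section 5 contains the hardness proof, and Section 6 lists what remains open.

## 2 Preliminaries

Throughout, $P$ is a closed connected region bounded by disjoint simple polygons with $n$ vertices in total, and $s\ne t$ are points of $P$. All coordinates are rationals with at most $L$ bits. A *path* is a simple, directed, piecewise smooth curve. Smoothness enters our proofs only through the cited results. A *cone* is a closed convex wedge with apex at the origin and angle less than $\pi$.

**Definition 1.** A path is *self-approaching* if $|ac|\ge|bc|$ whenever $a,b,c$ appear on it in this order. It has *increasing chords* if its reverse is self-approaching as well.

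**Definition 2** ([2]). A path is *$\varphi$-self-approaching* if for each of its points $a$ there is a cone $C$ of angle $\varphi$ such that the part of the path after $a$ lies in $a+C$. It is *two-way* $\varphi$-self-approaching if the same holds for its reverse.

For $\varphi=\pi/2$ the two definitions agree [2, 10]. We need two known facts.

**Lemma 1** (the detour bound [10]). *On a self-approaching path, the subpath between any two points $a$ and $b$ has length at most $5.34\,|ab|\le 6|ab|$.*

**Lemma 2** (the normal property [3, 10]). *A polygonal path $y_0,\dots,y_N$ is self-approaching if and only if $(y_i-y_{i-1})\cdot(y_j-y_i)\ge0$ for all $1\le i<j\le N$.*

For general angles we use the following criterion.

**Lemma 3** (the cone property). *Let $y_0,\dots,y_N$ be points, consecutive ones distinct. Suppose that for every $i\ge1$ some cone of angle $\varphi$ contains $y_i-y_{i-1}$ and all $y_j-y_i$ with $j>i$. Then the polygonal curve through these points is a $\varphi$-self-approaching path.*

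*Proof.* Let $x\ne y_i$ lie on the edge $y_{i-1}y_i$, and let $C$ be the cone of that edge. For a later point $x'$ on the same edge, $x'-x\in C$. For any other later point, $x'-x=(x'-y_i)+(y_i-x)$ is a sum of two vectors of $C$, the second nonzero. Hence it is a nonzero vector of $C$. ∎

We call such a cone a *forward cone* of the edge $y_{i-1}y_i$. A *backward cone* contains $y_i-y_{i-1}$ and all $y_{i-1}-y_j$ with $j<i-1$. If every edge has both kinds of cone, of angle $\varphi$, the path is two-way $\varphi$-self-approaching.

## 3 Properties of an almost shortest self-approaching path

Fix $0<\varphi\le\pi/2$ and $\varepsilon\le1/200$, with $1/\varepsilon$ an integer. We treat the one-way and two-way problems together. Put $K=\lceil2\pi/\varepsilon\rceil$ in the one-way case and $K=\lceil2\pi/\varepsilon\rceil^2$ in the two-way case. In this section we show that, at a loss of $O(\varepsilon)$ in angle and in relative length:

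- a path needs only $O(K)$ edges at each local scale of the polygon;
- none of these edges needs to be very short;
- the vertices can be taken from a set that depends only on $P$, $s$, $t$ and $\varepsilon$.

Let $V$ consist of $s$, $t$ and the vertices of $P$. Choose a power of two $d\ge2^{-O(L)}$ such that every $v\in V$ is at distance at least $3d$ from the other points of $V$ and from the edges not containing $v$. Let $B_v$ be the open disk of radius $d$ about $v$. If $v$ is a reflex vertex, then $P\cap B_v$ is the union of two overlapping *half-disks*. These are cut out of $B_v$ by closed half-planes bounded by the lines of the two edges at $v$. The *local scale*
$$\sigma(x)=\max\{d,\operatorname{dist}(x,V)\}$$
is a 1-Lipschitz function.

Let $\gamma:[0,\Lambda]\to P$ be a (two-way) $\varphi$-self-approaching $s$-$t$ path, parameterized by arc length. Cut it into consecutive closed *pieces*. A piece starting at $p$ has length $\sigma(p)/10$, except that the last piece may be shorter. Let $D_p$ be the open disk of radius $\sigma(p)/2$ about $p$. We give the piece one or two *rooms*.

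- If $D_p$ contains no reflex vertex, the component of $P\cap D_p$ containing $p$ is convex. It is the only room.
- If $D_p$ contains a reflex vertex $v$, then $\sigma(p)=d$ and $D_p\subseteq B_v$. The rooms are the two half-disks of $v$.

In both cases the rooms are convex subsets of $P$ that cover the piece.

An arbitrary chord of $\gamma$ may violate the normal property badly, however short it is. The next lemma selects chords that do not.

**Lemma 4.** *There are parameters $0=\tau_0<\dots<\tau_N=\Lambda$ such that the points $x_i=\gamma(\tau_i)$ have the following properties.*

1. *Each arc $\gamma[\tau_{i-1},\tau_i]$ lies in one piece, and its endpoints lie in a common room of that piece.*
2. *Each piece contains at most $2K$ of these arcs.*
3. *Each edge of the polygonal path $x_0,\dots,x_N$ has a forward cone of angle $\varphi+\varepsilon$, and in the two-way case also a backward cone of that angle.*

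*Proof.* Fix $\lceil2\pi/\varepsilon\rceil$ cones of angle $\varphi+\varepsilon$ such that every cone of angle $\varphi$ lies in one of them. Consider one piece. A *color* consists of a room $R$, one of the fixed cones $C$, and, in the two-way case, a second fixed cone $C'$. A parameter $\tau$ of the piece *has* this color if $\gamma(\tau)\in R$ and
$$\gamma(\tau')-\gamma(\tau)\in C\quad\text{for all }\tau'\in(\tau,\Lambda],\qquad \gamma(\tau)-\gamma(\tau')\in C'\quad\text{for all }\tau'\in[0,\tau).$$
The last condition applies only in the two-way case. There are at most $2K$ colors, and every parameter has at least one. By continuity, the parameters of each color form a closed set.

Start at the beginning of the piece. If the current parameter $\tau$ is not the end of the piece, some color occurs at parameters greater than $\tau$ and arbitrarily close to it. By closedness, $\tau$ has this color too. Jump to the last parameter of the piece that has this color. The color can never be used again, so we reach the end of the piece in at most $2K$ jumps.

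Both endpoints of a jump have the same color. Hence they lie in $R$, and $C$ and $C'$ are a forward and a backward cone of the resulting edge. ∎

Some of these edges may be too short to survive rounding. Put $\ell_i=\tau_i-\tau_{i-1}$ and $\ell_0=\ell_{N+1}=\infty$. The *span* of an index interval $[i,j]$ is $\tau_j-\tau_i$.

**Definition 3.** A *cluster* is an index interval $[i,j]\ne[0,N]$ whose span is at most $\varepsilon\min\{\ell_i,\ell_{j+1}\}$.

Every single index is a cluster. Two clusters are nested or disjoint. Indeed, if $[i,j]$ and $[i',j']$ were clusters with $i<i'\le j<j'$, we would have $\ell_{i'}\le\varepsilon\ell_{j+1}\le\varepsilon^2\ell_{i'}$. So the maximal clusters partition $\{0,\dots,N\}$, and $0$ and $N$ lie in different ones. Call an edge *long* if it joins two different maximal clusters.

**Lemma 5.** *Every long edge $x_{i-1}x_i$ satisfies $\ell_i\ge\kappa\,\sigma(x_i)$, where $\kappa=\frac12(\varepsilon/2)^{26K}$.*

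*Proof.* Consider an index interval that contains $[i-1,i]$ and has span less than $\sigma(x_i)/2$. It is not $[0,N]$, because $\Lambda\ge\sigma(x_i)$. It is not a cluster, because the edge is long. Therefore it can be extended by one adjacent edge so that its span grows by a factor of at most $1+1/\varepsilon\le2/\varepsilon$.

On the arc of such an interval we have $\sigma\ge\sigma(x_i)/2$. Every piece inside the arc, other than the last piece of $\gamma$, thus has length at least $\sigma(x_i)/20$. So the arc overlaps at most 13 pieces, and the interval has at most $26K$ edges.

Starting from $[i-1,i]$, we therefore reach span $\sigma(x_i)/2$ after at most $26K$ extensions. ∎

We now define the Steiner points. For each $v\in V$ and each integer $j$ with $d\le2^j\le\operatorname{diam}P$, take the square of side $2^{j+2}$ centered at $v$. Divide it into a grid of squares of side $\varepsilon\kappa2^j/4$, and overlay the grid with the lines supporting the edges of $P$. Let $S$ consist of $s$, $t$ and all vertices of these overlays that lie in $P$. Then
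$$|S|\le n^3L\,\varepsilon^{-O(K)},$$
and the coordinates have $O(L+K\log\frac1\varepsilon)$ bits.

Given $z\in P$, use the overlay for the point $v\in V$ nearest to $z$ and for the $j$ with $2^j\le\sigma(z)<2^{j+1}$. Let $y$ be a vertex of the closure of the face, of any dimension, that contains $z$. Then:

> (∗) $y\in S$, the segment $zy$ lies in $P$, and $|zy|\le\varepsilon\kappa\sigma(z)/2$. Moreover, $y$ lies in every closed half-plane that contains $z$ and is bounded by the line of an edge of $P$.

**Theorem 6.** *If $P$ contains a (two-way) $\varphi$-self-approaching $s$-$t$ path of length $\Lambda$, then it contains a polygonal $s$-$t$ path $y_0,\dots,y_{N'}$ with vertices in $S$ such that:*

1. *every edge has a forward cone (and a backward cone) of angle $\varphi+51\varepsilon$;*
2. *the length is at most $(1+24\varepsilon)\Lambda$;*
3. *$|y_ay_b|\le8|y_ay_c|$ whenever $a\le b\le c$.*

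*Proof.* For each maximal cluster $[i,j]$ we choose a point $z$ on its arc $\gamma[\tau_i,\tau_j]$.

- For the first and last cluster, take $s$ and $t$.
- For another cluster whose arc lies in $B_v$, for a reflex vertex $v$, and meets both half-disks, take a point in both. Such a point exists by connectedness.
- Otherwise take any point.

In all cases, if the arc lies in $B_v$, then $z$ belongs to every half-disk of $v$ that the arc meets. For the first and last cluster this holds because then $z=v$. Represent the first and last cluster by $s$ and $t$, and every other cluster by the point $y$ that (∗) gives for its $z$. These representatives, in order, form the new path.

Let $x_{i-1}x_i$ be a long edge, in the piece starting at $p$. Then $\ell_i\le\sigma(p)/10\le\sigma(x_i)/9$. Each of the two clusters it joins has span at most $\varepsilon\ell_i$, so its point $z$ satisfies $\sigma(z)\le2\sigma(x_i)$. By (∗) and Lemma 5, $|zy|\le\varepsilon\ell_i$. Thus the representative of either cluster is within $2\varepsilon\ell_i$ of all vertices of that cluster.

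In particular, the piece, the arcs of the two clusters and the two segments $zy$ form a connected subset of $P\cap D_p$. If the piece has one room, both representatives lie in it. If it has two, then $x_{i-1}$ and $x_i$ lie in a common half-disk. So do the two points $z$, by their choice, and the two representatives, by (∗). Hence the new edge lies in $P$.

Finally, let $x$ and $x'$ be vertices of different maximal clusters, with representatives $y$ and $y'$. The arc between $x$ and $x'$ spans a long edge incident to each of the two clusters. By Lemma 1,
$$|(y'-y)-(x'-x)|\le24\varepsilon\,|xx'|.$$
The directions of $y'-y$ and $x'-x$ therefore differ by at most $\arcsin(24\varepsilon)\le25\varepsilon$. Widening the cones of Lemma 4 by $25\varepsilon$ on each side gives property 1. Summing over the long edges gives property 2. Property 3 follows from Lemma 1, since $6(1+24\varepsilon)/(1-24\varepsilon)<8$. ∎

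## 4 Finding a self-approaching path

It remains to search among the paths with vertices in $S$. Whether a path can be extended depends on all its earlier vertices, so we need a small summary of them. In outline, the algorithm does the following:

- It fixes $O(1/\varepsilon)$ directions and grows paths from $s$, labeling each edge by a cone whose normals are among these directions.
- For each direction it remembers one number, or two in the two-way case, expressing the constraints imposed by the earlier vertices.
- It rounds these numbers, more coarsely the farther they are from the current position.
- It computes a shortest path in the resulting graph of states.

**Initialization step.** Put $\psi=\varphi+51\varepsilon$. Let $W$ be a set of $O(1/\varepsilon)$ rational unit vectors, with $O(\log\frac1\varepsilon)$ bits each, such that consecutive vectors make an angle of at most $\varepsilon$. A *label* is a pair $\{w,w'\}\subset W$ making an angle in $[\pi-\psi-4\varepsilon,\pi)$. Its cone $\{u:w\cdot u\ge0,\ w'\cdot u\ge0\}$ has angle at most $\psi+4\varepsilon$.

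Construct $S$, and determine which pairs of its points are joined by a segment in $P$. Let $u_0$ be $\varepsilon/4$ times a lower bound on the distance between distinct points of $S$. We may take $\log(1/u_0)=O(L+K\log\frac1\varepsilon)$.

A *state* consists of a point $y\in S$ and *registers* $A_w$ for $w\in W$. In the two-way case it also has registers $B_w$. In the initial state $y=s$ and all registers are $-\infty$.

**The main loop.** A transition from a state at $y$ chooses a point $y'\in S\setminus\{y\}$ such that the segment $yy'$ lies in $P$. It also chooses a label $F$ and, in the two-way case, a label $F'$. It is allowed if the following tests succeed:

1. $w\cdot y'\ge w\cdot y$ for all $w\in F\cup F'$;
2. $w\cdot y'\ge A_w$ for all $w\in W$;
3. $w\cdot y\ge B_w$ for all $w\in F'$.

We then set $A_w\leftarrow\max\{A_w,w\cdot y'\}$ for $w\in F$, and $B_w\leftarrow\max\{B_w,w\cdot y\}$ for all $w\in W$. We say that $y'$, respectively $y$, *writes* to the register. In the one-way case everything involving $F'$ and $B_w$ is omitted.

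Finally, we round every finite register. If its direction is $w$ and its value is $h$, we round it up to a multiple of the *unit* $U$, defined as the least power of two with
$$U\ge\max\{u_0,\ \varepsilon\,|h-w\cdot y'|/64\}.$$

The cost of the transition is a rational number between $|yy'|$ and $(1+\varepsilon)|yy'|$. We run Dijkstra's algorithm from the initial state and return the path of a cheapest walk to a state at $t$. If there is no such walk, we report that no path exists.

Although a register is rounded at every step, the errors do not accumulate.

**Lemma 7.** *Let $y$ be the current vertex of a walk, and consider a finite register of direction $w$. There is a vertex $q$ that wrote to it such that its value is at most $w\cdot q+U$. Here $U$ is the largest unit applied to it since that write, and*
$$U\le\max\{2u_0,\ \varepsilon\,|qy^*|/16\}$$
*for some vertex $y^*$ of the walk between $q$ and $y$, inclusive.*

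*Proof.* Let $q$ make the last write that changed the register. The value then was exactly $w\cdot q$. All units are powers of two, so rounding up several times has the same effect as rounding up once with the largest unit $U$. This proves the first claim.

Suppose $U$ was applied at the vertex $y^*$, to the value $h$. Then $w\cdot q\le h\le w\cdot q+U$, so $|h-w\cdot y^*|\le|qy^*|+U$. The choice of $U$ gives $U\le\max\{2u_0,\varepsilon(|qy^*|+U)/32\}$, which implies the second claim. ∎

**Theorem 8.** *Let $0<\varphi\le\pi/2$ and $0<\varepsilon\le1/2$. In time $n^{O(1)}(L/\varepsilon)^{O(1/\varepsilon)}$ one can either*

- *report correctly that $P$ contains no $\varphi$-self-approaching $s$-$t$ path, or*
- *construct a polygonal $(\varphi+\varepsilon)$-self-approaching $s$-$t$ path in $P$ that is at most $1+\varepsilon$ times as long as any $\varphi$-self-approaching $s$-$t$ path in $P$.*

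*The same holds for two-way paths, with an additional factor $\varepsilon^{-O(1/\varepsilon^2)}$ in the running time.*

*Proof.* We prove the bounds with $O(\varepsilon)$ in place of $\varepsilon$. The theorem follows by scaling $\varepsilon$ down by a constant.

First, consider any walk. Registers are only rounded up, so each is at least $w\cdot q$ for every vertex $q$ that wrote to it. Tests 1 and 2 then show that the cone of $F$ is a forward cone of its edge. Tests 1 and 3 show that the cone of $F'$ is a backward cone. By Lemma 3, the output is (two-way) $(\varphi+55\varepsilon)$-self-approaching.

Next, suppose that a (two-way) $\varphi$-self-approaching path of length $\Lambda$ exists, and take the path of Theorem 6. Let $C$ be one of its cones, of angle $\psi$. The unit vectors having a nonnegative product with all of $C$ form an arc of length $\pi-\psi$. Near each end of this arc, choose a vector of $W$ inside the arc at angular distance between $\varepsilon$ and $2\varepsilon$ from that end. The two vectors form a label, and each of them satisfies
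$$w\cdot u\ge|u|\sin\varepsilon\ge\varepsilon|u|/2\qquad\text{for all }u\in C.$$
Label all edges in this way. Test 1 then always succeeds.

Each of tests 2 and 3 compares $w\cdot z$, for a vertex $z$, with a register. Every vertex $q$ that has written to that register precedes $z$ and satisfies $w\cdot(z-q)\ge\varepsilon|qz|/2$. Take the vertex $q$ given by Lemma 7. Property 3 of Theorem 6 gives $|qy^*|\le8|qz|$, and the choice of $u_0$ gives $2u_0\le\varepsilon|qz|/2$. So the register is at most $w\cdot q+\varepsilon|qz|/2\le w\cdot z$, and the test succeeds. The algorithm therefore finds a path of length at most $(1+\varepsilon)(1+24\varepsilon)\Lambda$.

Finally, we count the states. By Lemma 7, every unit lies between $u_0$ and $\operatorname{diam}P$, so there are $O(L+K\log\frac1\varepsilon)$ possible units. In a state at $y$, a register just rounded with unit $U$ is a multiple of $U$ within $64U/\varepsilon+U$ of $w\cdot y$. Given $y$, a register thus has $(L/\varepsilon)^{O(1)}$ possible values. There are $O(1/\varepsilon)$ registers, and hence
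$$|S|\,(L/\varepsilon)^{O(1/\varepsilon)}=n^3\,\varepsilon^{-O(K)}(L/\varepsilon)^{O(1/\varepsilon)}$$
reachable states. The running time is polynomial in this number. ∎

Taking $\varphi=\pi/2-\varepsilon$, the returned path is exactly self-approaching, or has increasing chords in the two-way case. If $L=O(\log n)$, the one-way running time is $(1/\varepsilon)^{O(1/\varepsilon)}n^{O(1)}$.

## 5 Hardness of the exact problem

We reduce from 3-colorability. Given a graph $H$ on $\{1,\dots,k\}$, we build a crossing-free drawing $G$ and then thicken it to a polygon. By adding isolated vertices we may assume that $k$ is large. All asymptotic notation refers to $k\to\infty$ and is uniform over the construction.

### 5.1 Construction of the drawing

**Cells.** Each *cell* $(p,q)\in\{1,\dots,k\}^2$ takes one of the nine *values* $(\chi,\chi')\in\{1,2,3\}^2$. A value is *illegal* for the cell if $p=q$ and $\chi\ne\chi'$, or if $pq$ is an edge of $H$ and $\chi=\chi'$. Values of two adjacent cells *conflict* in any of these cases:

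- one of them is illegal;
- the cells are $(p,q)$ and $(p,q+1)$, and the first components differ;
- the cells are $(p,q)$ and $(p+1,q)$, and the second components differ.

The conflict-free assignments are exactly those of the form $(p,q)\mapsto(\chi_p,\chi_q)$ for a proper 3-coloring $\chi$ of $H$. From now on we number the values $1,\dots,9$.

**Frames.** Let $e_i=(5,(-1)^i)$ and $f_i=(1,-5(-1)^i)$. Let $o_2=(0,0)$ and $o_{i+1}=o_i+e_{i+1}$. In *frame $i$*, the coordinates $(x,y)$ denote the point $o_i+xe_i+yf_i$. All frames are orthogonal and have the same scale.

In frame $i$, the vector $e_{i+1}=e_{i-1}$ is $(\frac{12}{13},\frac5{13})$. Its angle is $\alpha=\arctan\frac5{12}\approx22.6^\circ$. The vector $f_{i+1}$ is $(\frac5{13},-\frac{12}{13})$, with angle $\alpha-90^\circ$.

**Layers and columns.** Put
$$M=100k,\qquad\delta=M^{-3},\qquad\eta=\delta^3,\qquad\lambda=\delta^4,\qquad g(x)=\tfrac5{26}x^2.$$
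For $2\le i\le2k$, *layer $i$* consists of the cells with $p+q=i$. It is drawn in frame $i$, along the parabola $y=g(x)$. *Column $c$* of layer $i$, for an integer $|c|\le M$, has abscissa $x_c=(-1)^ic\delta$.

The cell $(p,q)$ occupies the columns with $|c-100(p-q)|\le100$. Each of its two end columns holds a single vertex $(x_c,g(x_c))$, called a *junction*. Consecutive cells of a layer share a junction.

A column with $c\equiv10b\pmod{100}$, for $1\le b\le9$, is *marked $b$*. Two cells in consecutive layers have inner column indices in common exactly when they are adjacent in the grid. In that case exactly one common index is marked $b$, for each $b$.

**Strands.** The two junctions of a cell are joined by nine *strands*, one for each value. We direct them by increasing $x$. In each inner column the strands occupy the *levels* $0,\dots,8$ in some order. We require that strand $b$ has level 0 in every column marked $b$.

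To achieve this, we allow two strands on adjacent levels to be *exchanged* in an unmarked column. Between consecutive marked columns there are at least nine unmarked ones, and eight exchanges suffice. We make no exchanges before the first marked column or after the last.

A strand with level $h$ in column $c$ has an *exit vertex* $(x_c,g(x_c)+h\eta)$. In two situations it also has an *entry vertex* in that column, joined to the exit vertex by a short edge.

- *Switches.* If the strand is exchanged in this column, and its previous level was $h'$, the entry vertex is $(x_c-\eta/2,\ g(x_c)+h'\eta)$. The short edge has slope $\pm2$.
- *Probes.* Suppose that column $c$ is marked $b$, that column $c$ of layer $i+1$ belongs to a cell, and that the value of our strand conflicts with value $b$ of that cell. Let $u$ be the exit vertex. Let $u^*$ be the point $(X,g(X)+\eta/2)$ of frame $i+1$, where $X=-x_c$ is the abscissa of column $c$ in that layer. Rotate $u^*-u$ by a right angle, obtaining a vector $\nu$ with $\nu\cdot f_{i+1}>0$. The entry vertex is $u-\lambda\nu$.

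All other edges of a strand are *links*. A link joins the last vertex of the strand in one column to its first vertex in the next.

Let $s$ be the first junction of layer 2. Let $t=o_{2k+1}$, and regard $t$ as the only vertex, and the first junction, of layer $2k+1$. Join the last junction of each layer to the first junction of the next by a *connector*. The two switches of an exchange cross at their common midpoint, where we place a vertex. This completes $G$.

The graph $G$ has $O(k^2)$ vertices and bounded degree. All its coordinates are multiples of $\delta^7/52$, so after scaling they are integers of size $k^{O(1)}$.

### 5.2 Paths in the drawing

The curvature of the parabola is chosen so that each probe lies almost on a tangent to the next layer.

**Lemma 9.** *Consider a probe in column $c$ of layer $i$, with exit vertex $u$. Then $\nu=f_{i+1}+o(1)$. A vertex $v$ of layer $i+1$ satisfies $\nu\cdot(v-u)<0$ if it has level 0 in column $c$, and $\nu\cdot(v-u)>0$ otherwise.*

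*Proof.* Work in frame $i+1$. There $o_i=(-1,0)$ and $e_i=(\frac{12}{13},\frac5{13})$. Since $x_c=-X$,
$$u=\left(-1-\tfrac{12}{13}X,\ -\tfrac5{13}X\right)+O(M^2\delta^2).$$
So $u^*-u=(1,0)+o(1)$, which gives the first claim. The line $uu^*$ has slope
$$m=\tfrac5{13}X+O(M^2\delta^2)=g'(X)+o(\delta).$$
The sign of $\nu\cdot(v-u)$ is that of the height of $v$ above this line.

If $v$ is in another column, with abscissa $X+\xi$, then $|\xi|\ge\delta$. The height is
$$\tfrac5{26}\xi^2+(g'(X)-m)\xi+O(\eta)=\tfrac5{26}\xi^2-o(\delta)|\xi|-O(\delta^3)>0.$$
Column $c$ is marked, so it contains no switches. A vertex of level $h$ in it has height $(h-\frac12)\eta+O(\lambda)$. This is negative exactly when $h=0$. ∎

The following table lists directions as angles in frame $i$, up to $o(1)$.

| Vector | Angle |
|---|---|
| link of layer $i$; more generally, from a vertex of layer $i$ to one in a later column of that layer | $0$ |
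| switch of layer $i$ | $\pm\arctan2\approx\pm63.4^\circ$ |
| probe of layer $i$ | $\alpha-90^\circ\approx-67.4^\circ$ |
| from layer $i$ to layer $i+1$, including the connector | $\alpha$ |
| from layer $i$ to a layer $j\ge i+2$ | in $[\alpha/2,\,16^\circ]$ |
| from an earlier layer to layer $i$ | in $[0,\,\alpha/2]$ |

The first row holds because vertices in different columns differ by at least $\delta/2$ in $x$, while $g'=O(M\delta)$ and $\eta=o(\delta)$. For the last three rows, note that layer $i$ lies within $o(1)$ of $o_i$. For $j\ge i+2$ we have $o_j-o_i=ae_{i+1}+be_i$ with $b\le a\le2b$, and $2e_{i+1}+e_i$ has angle $\arctan\frac{10}{37}<16^\circ$. For $j<i$ we have $o_i-o_j=ae_{i+1}+be_i$ with $0\le a\le b$.

**Lemma 10.** *The drawing $G$ is crossing-free.*

*Proof.* The horizontal direction of the plane has angle $\alpha/2$ in every frame. By the table, every edge points strictly to the right. So different cells and connectors lie in vertical slabs with disjoint interiors.

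Within a cell, subtract from $y$ the piecewise linear interpolation of $g$ at the columns. An exit vertex of level $h$ then has height $h\eta$. An entry vertex has height $h'\eta+o(\eta)$, where $h'$ is the level of its strand in the previous column. Links between inner columns and probes therefore stay within $o(\eta)$ of their own levels. The two switches of an exchange stay between their two levels, up to $o(\eta)$, and meet only at the vertex placed there. Links at a junction have distinct directions and meet only at the junction. ∎

**Lemma 11.** *If $H$ is 3-colorable, then $G$ contains an $s$-$t$ path with increasing chords. If $G$ contains a self-approaching $s$-$t$ path, then $H$ is 3-colorable.*

*Proof.* Take a conflict-free assignment, and follow in each cell the strand of its value. Ignore the midpoints of switches. By Lemma 2, applied in both directions, we must check that every edge $ab$ makes an angle of at most $90^\circ$ with $v-b$ for each later vertex $v$, and with $a-v$ for each earlier vertex $v$. We use the table.

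- For a link, each such vector is a short edge or has angle in $[0,\alpha]$, up to $o(1)$. The angle with the link is less than $68^\circ$.
- For a connector, all these angles are at most $\alpha+o(1)$. To see this, measure later vertices in the frame of its head, and earlier vertices in the frame of its tail.
- For a switch, they are at most $\arctan2+\alpha+o(1)<87^\circ$.
- For a probe of layer $i$, they are at most $90^\circ-\alpha+16^\circ+o(1)<84^\circ$, unless $v$ is in layer $i+1$.

In the remaining case, let the probe be in column $c$, marked $b$. There is no conflict, so the path does not use strand $b$ in column $c$ of layer $i+1$. Thus it avoids level 0 there, and Lemma 9 gives the required inequality.

Conversely, take a self-approaching $s$-$t$ path in $G$. Layer $2k$ has no probes. So the same estimates show that $(b-a)\cdot(t-a)>0$ for every edge $ab$ directed to the right. By Lemma 2, the path cannot traverse such an edge from $b$ to $a$.

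At the midpoint of two switches, changing strands would require a turn of $2\arctan2>90^\circ$. Lemma 2 excludes this too. Hence the path follows a single strand through each cell, and so defines an assignment.

Suppose two values of this assignment conflict. Then the path contains a probe of some layer $i$ in some column $c$, and later the exit vertex of level 0 in column $c$ of layer $i+1$. By Lemma 9, this contradicts Lemma 2. ∎

### 5.3 From drawings to polygons

**Lemma 12.** *Let $G$ be a connected crossing-free straight-line drawing with integer coordinates and diameter at most $\Delta$, where $\Delta$ exceeds a suitable constant. Let $s$ and $t$ be vertices of $G$, and let $P=G+[-\Delta^{-7},\Delta^{-7}]^2$. If $P$ contains a $(\frac\pi2+\frac1{4\Delta^2})$-self-approaching $s$-$t$ path $\gamma$, then $G$ contains a self-approaching $s$-$t$ path whose vertices are all within $r=\Delta^{-4}$ of $\gamma$.*

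*Proof.* By integrality, a vertex is at distance at least $1/\Delta$ from every edge not incident to it. An acute angle between two edges has sine at least $1/\Delta^2$. Therefore, outside the closed disks of radius $r$ about the vertices, the thickened edges are pairwise disjoint. Each of them meets only the disks of its own endpoints.

Put $v_0=s$. If $v_i\ne t$, consider $\gamma$ after its last visit to the disk of $v_i$. It runs in a single thickened edge until it enters the disk of the other endpoint, which we call $v_{i+1}$. This defines a simple $s$-$t$ path in $G$.

Suppose this path is not self-approaching. By Lemma 2 and integrality, it has an edge with vector $e$ and head $b$, and a later vertex $c$, such that $e\cdot(c-b)\le-1$. The point $a=b-e/(2|e|^2)$ lies on this edge, and $e\cdot(c-a)\le-\frac12$. Hence
$$\cos\angle bac\le-\frac1{2\Delta^2},\qquad|ab|\ge\frac1{2\Delta},\qquad|ac|\ge\frac12.$$
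While running along the thickened edge, $\gamma$ passes a point $a'$ within $r$ of $a$. Afterwards it passes points $b'$ and $c'$ within $r$ of $b$ and $c$. The angles $\angle b'a'c'$ and $\angle bac$ differ by $O(r\Delta)=O(\Delta^{-3})$. So $\angle b'a'c'>\frac\pi2+\frac1{4\Delta^2}$, and no wedge of the permitted angle at $a'$ contains both $b'$ and $c'$. This is a contradiction. ∎

**Theorem 13.** *Deciding whether two points of a polygon with holes are joined by a self-approaching path is strongly NP-hard. The same holds for paths with increasing chords. More precisely, for instances with $L=O(\log n)$ and some $\varepsilon=n^{-O(1)}$, it is NP-hard to distinguish the following cases:*

- *there is an $s$-$t$ path with increasing chords;*
- *there is no $(\pi/2+\varepsilon)$-self-approaching $s$-$t$ path.*

*Under the Exponential Time Hypothesis, the cases cannot be distinguished in time $2^{o(\sqrt n)}$.*

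*Proof.* Scale $G$ to integer coordinates, and apply Lemma 12 with $\Delta=k^{O(1)}$. The set $P$ is a union of convex polygons that overlap only near the vertices of $G$. Near each such vertex, $P$ is star-shaped with respect to a small square about it. So $P$ is a polygon with holes. It has $n=\Theta(k^2)$ vertices, with coordinates of $O(\log k)$ bits.

If $H$ is 3-colorable, the path of Lemma 11 lies in $P$. Otherwise, Lemmas 11 and 12 exclude a $(\pi/2+\varepsilon)$-self-approaching path for $\varepsilon=1/(4\Delta^2)$. Under the hypothesis, 3-colorability cannot be decided in time $2^{o(k)}$ [11]. ∎

Lemmas 10 and 11 also show that both path problems are NP-hard in crossing-free drawings. For polygons, we conclude that Theorem 8 is qualitatively best possible in two respects.

**Corollary 14.** *Unless P = NP, the following hold for both the one-way and the two-way problem with $\varphi=\pi/2$.*

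1. *The guarantee of Theorem 8 cannot be achieved in time polynomial in $n$, $L$ and $1/\varepsilon$.*
2. *Without slack in the angle, the shortest path cannot be approximated within a factor $4/3$ in polynomial time, even if a feasible path is part of the input.*

*Proof.* An algorithm as in the first statement would distinguish the two cases of Theorem 13.

For the second statement, add to $G$ two edges $sz$ and $zt$ of equal length that meet at a right angle. They form a path with increasing chords, and their slopes are $\pm1+o(1)$. By the table, the directions from $s$ to $G$, and from $G$ to $t$, are within $\alpha/2+o(1)$ of the horizontal. So the new drawing is still crossing-free. Scale and thicken it as before.

If $H$ is 3-colorable, the path of Lemma 11 has length $(\sqrt{26}/5+o(1))|st|$. Otherwise, by Lemmas 11 and 12, every self-approaching path passes within $r$ of $z$. Its length is then at least $(\sqrt2-o(1))|st|$. The ratio $5\sqrt2/\sqrt{26}$ exceeds $4/3$. ∎

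## 6 Open problems

We do not claim that the exact problem is in NP. Because shortest paths contain the transcendental curves found in [7], we do not know an unconditional exact decision procedure even for simple polygons.

The best dependence on $\varepsilon$ is also undetermined. For polynomially bounded coordinates, Theorem 8 solves the one-way problem in time $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}n^{O(1)}$. Under the Exponential Time Hypothesis, Theorem 13 excludes time $2^{\varepsilon^{-c}}n^{O(1)}$ for some constant $c>0$. It would be interesting to find the right exponent, and to remove the factor $L^{O(1/\varepsilon)}$ for arbitrary coordinates.
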